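\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\WW}{W_\mu}
\newcommand{\tONE}{\tilde{\mathbbm 1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\FF}{F^{s\rho}_{pq}}
\newcommand{\ff}{f^{s\rho}_{pq}}
\newcommand{\BB}{B^{s\rho}_{pq}}
\newcommand{\bb}{b^{s\rho}_{pq}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the needlet decomposition on the ball]
{A short proof of the needlet decomposition of weighted Triebel-Lizorkin and Besov spaces on the ball}
\author{Claude}
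\date{Autonomous unpublished manuscript}


\begin{abstract}
The needlet characterization of the weighted Triebel-Lizorkin and Besov spaces on the unit ball,
due to Kyriazis, Petrushev, and Xu, is given a short proof for the full range of indices.
All norm equivalences are reduced to pointwise inequalities for one family of positive linear averages,
and the lower bound for a needlet is obtained by integrating it against a single ridge polynomial.
No smoothness estimate for the kernels, no lower bound for the spectral function,
and no appeal to the Fefferman-Stein inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A well localized frame turns questions about the smoothness of a distribution into questions about
the size of a sequence. The model result is the $\varphi$-transform theorem of Frazier and Jawerth \cite{FJ} on $\R^d$.
It has analogues for polynomial frames, called needlets, on the sphere \cite{NPW, Dai},
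on the interval \cite{KPX1}, and on the ball \cite{KPX}.

The purpose of this note is to simplify the proof on the closed unit ball $B^d\subset\R^d$, $d\ge 2$, with the measure
$$
dm(x):=c_{d,\mu}\,w_\mu(x)\,dx,\qquad w_\mu(x):=(1-|x|^2)^{\mu-1/2},\quad \mu\ge 0,
$$
normalized so that $m(B^d)=1$.
Let $\Pi_n$ be the polynomials of degree at most $n$, let $V_n$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$
with respect to $m$, and let $\PP_n(x,y)$ be the real symmetric kernel of the orthogonal projector $\proj_n$ onto $V_n$.
It is classical \cite{DX} that, with $\alpha:=\mu+(d-1)/2$,
\begin{equation}\label{eigen}
D_\mu P:=\big(-\Delta+\ip{x,\nabla}^2+2\alpha\ip{x,\nabla}\big)P=n(n+2\alpha)P,\qquad P\in V_n.
\end{equation}

Smooth dyadic blocks of the kernels $\PP_n$ define the Triebel-Lizorkin spaces $\FF$.
Sampled on cubature sets $\cX_j$, they also define the needlets $\varphi_\xi$ and $\psi_\xi$.
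Put $\WW(n;x):=(\sqrt{1-|x|^2}+n^{-1})^{2\mu}$.
Kyriazis, Petrushev, and Xu \cite[Theorem~4.4]{KPX} proved that for $s,\rho\in\R$, $0<p<\infty$, and $0<q\le\infty$,
\begin{align*}
\|f\|_{\FF}&\sim\|\{\ip{f,\varphi_\xi}\}\|_{\ff}\\
&\sim\Big\|\Big(\sum_{j\ge0}2^{sjq}\sum_{\xi\in\cX_j}
\big(|\ip{f,\varphi_\xi}|\,\WW(2^j;\xi)^{-\rho/d}|\psi_\xi|\big)^q\Big)^{1/q}\Big\|_p,
\end{align*}
where $\ff$ is a sequence space built from the normalized indicators $\tONE_{R_\xi}$ of the cubature cells.
We prove the complete statement (Theorem~\ref{thm:F}) together with its Besov companion (Theorem~\ref{thm:B}).

We start, as \cite{KPX} does, from the two results of Petrushev and Xu \cite{PX} on which the construction of needlets rests:
the decay of the kernels and the cubature formula. No result of \cite{KPX} is used.
The proof employs a small exponent $t>0$ and a positive \emph{linear} average $A_j$ at scale $2^{-j}$, for which
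$$
|P|^t\le cA_j(|P|^t),\qquad
|\psi_\xi|^t\le cA_j(\tONE_{R_\xi}^t),\qquad
\tONE_{R_\xi}^t\le cA_j(|\psi_\xi|^t)
$$
whenever $P\in\Pi_{2^j}$ and $\xi\in\cX_j$.
The first inequality bounds the analysis operator, the second bounds the synthesis operator,
and the last two exchange cells and needlets.
Linearity helps twice. The second inequality can simply be summed over $\xi$,
and the vector-valued bound for $\{A_j\}$ follows by duality from the scalar maximal theorem.

Let us compare this with earlier proofs. The one in \cite{KPX} uses a Lipschitz estimate for the kernels,
a comparison of maxima and minima of polynomials on refined partitions, a discrete maximal lemma,
a convolution estimate, and the Fefferman-Stein inequality.
It also needs a lower bound for block sums of $\PP_\nu(x,x)$, proved by induction on $d$
from Gegenbauer connection formulas and a univariate result of \cite{KPX1}.
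The later heat kernel theory of Coulhon, Kerkyacharian, and Petrushev \cite{CKP, KP} is much more general.
It relies on H\"older continuity of the kernels, on the maximal inequalities of Peetre and of Fefferman and Stein,
and again on a lower bound for the spectral function.
That bound calls for a sufficiently large ratio between consecutive scales,
so the frames there are not the dyadic needlets considered here. We invoke none of these results.

Several of our ingredients are borrowed. The first inequality above is proved by the absorption argument of
Str\"omberg and Torchinsky \cite[Chapter~V]{ST}. Ullrich \cite{U}, following Rychkov, uses it on $\R^d$,
and Bui, Bui, and Duong \cite{BBD} use it for spaces associated with operators,
where they already dispense with H\"older continuity.
These works are the closest in method, although both go on to apply the Fefferman-Stein inequality.
Our duality argument is modeled on the proof of Stein's inequality for conditional expectations \cite{St}.
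Ridge Gegenbauer polynomials are a familiar tool on the ball (see e.g.\ \cite{P}),
and we bound them by Sonin's method \cite[Chapter~VII]{Sz}.
What appears to be new is the proof of the third inequality by testing against one such polynomial,
and the reduction of the whole theorem to the three inequalities.

The note is arranged as follows. Background is collected in \S\ref{sec:prelim}, and needlets are defined in \S\ref{sec:needlets}.
The Triebel-Lizorkin theorem is stated and deduced from three lemmas in \S\ref{sec:F}.
The same deduction gives the Besov theorem in \S\ref{sec:B}. The three lemmas are proved in \S\ref{sec:proofs}.

All integrals are over $B^d$, and $\|\cdot\|_p$ is the (quasi-)norm of $L_p:=L_p(B^d,m)$.
We write $\tONE_E:=m(E)^{-1/2}\mathbbm 1_E$. Sums with an infinite exponent are read as suprema.
Positive constants $c$ may depend on the indices, the cut-offs, and the chosen sequence of cubature formulas,
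but not on levels, points, or the functions being estimated. We write $A\sim B$ if $A\le cB$ and $B\le cA$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Localized polynomial kernels on \boldmath $B^d$}

Lift $x\in B^d$ to the point $(x,x_{d+1})$ of the upper hemisphere, where $x_{d+1}:=\sqrt{1-|x|^2}$.
Let $d(x,y)$ be the geodesic distance between the lifts, and let $B_x(r)$ be the ball of center $x$ and radius $r$ in this metric.
Both $|x-y|$ and $|x_{d+1}-y_{d+1}|$ are at most $d(x,y)$,
and $m$ lifts to a constant multiple of $x_{d+1}^{2\mu}$ times the surface measure. Hence
\begin{equation}\label{volume}
m(B_x(r))\sim r^d(r+x_{d+1})^{2\mu},\qquad 0<r\le\pi.
\end{equation}
We abbreviate
$$
\delta_j(x,y):=1+2^jd(x,y),\qquad v_j(x):=2^{-jd}\WW(2^j;x)\sim m(B_x(2^{-j})).
$$
Then $2^{-j(d+2\mu)}\le v_j\le c$ for $j\ge0$, and
\begin{equation}\label{moderate}
\delta_j(x,y)\le\delta_j(x,z)\delta_j(z,y),\qquad
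\frac{v_j(x)}{v_j(y)}=\frac{\WW(2^j;x)}{\WW(2^j;y)}\le\delta_j(x,y)^{2\mu}.
\end{equation}

Let $g\in C^\infty[0,\infty)$ satisfy either
(a) $\supp g\subset[0,2]$, $0\le g\le1$, and $g=1$ on $[0,1]$, or
(b) $\supp g\subset[1/2,2]$.
Put $L_n:=\sum_{\nu}g(\nu/n)\PP_\nu$ for $n\ge1$.
By \cite[Theorem~4.2]{PX},\footnote{In \cite{PX} it is assumed that $g\ge0$. This is no restriction in case (b).
Since $g$ vanishes to infinite order at $1/2$ and $2$, a Whitney partition of unity on $(1/2,2)$ gives a smooth $g_1\ge|g|$
supported in $[1/2,2]$. Now write $\operatorname{Re}g=g_1-(g_1-\operatorname{Re}g)$, and likewise for $\operatorname{Im}g$.}
for every $k>0$,
$$
|L_n(x,y)|\le c_k\,n^d\,\WW(n;x)^{-1/2}\WW(n;y)^{-1/2}(1+nd(x,y))^{-k}.
$$
In view of \eqref{moderate} this gives, again for every $k>0$,
\begin{equation}\label{local}
|L_n(x,y)|\le c_k\,v_j(y)^{-1}\delta_j(x,y)^{-k},\qquad n\in\{2^{j-1},2^j\}.
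\end{equation}
In case (a) the kernel $L_n$ reproduces $\Pi_n$. Therefore
\begin{equation}\label{reproduce}
|P(z)|\le c_k\int\frac{|P(y)|}{\delta_j(z,y)^{k}}\,\frac{dm(y)}{v_j(y)},\qquad P\in\Pi_{2^j}.
\end{equation}

\subsection{Maximal operator}

Let $\cM u(x):=\sup_{r>0}m(B_x(r))^{-1}\|u\mathbbm 1_{B_x(r)}\|_1$.
By \eqref{volume} the measure $m$ is doubling, so $\cM$ is bounded on $L_p$ for $1<p\le\infty$ \cite{CW}.
Also $m(B_x(2^{i-j}))\le c2^{i(d+2\mu)}v_j(x)$ for $i\ge 0$. Summing over dyadic annuli we get
\begin{equation}\label{annuli}
\frac1{v_j(x)}\int\frac{|u(y)|\,dm(y)}{\delta_j(x,y)^{d+2\mu+1}}\le c\,\cM u(x).
\end{equation}

\subsection{Distributions on \boldmath $B^d$}

Let $\cD:=C^\infty(B^d)$, with the topology given by the norms $\|\cdot\|_{C^k}$, and let $\cD'$ be its dual.
Functions act on $\cD$ by integration against $m$.
For $f\in\cD'$ and a polynomial kernel $K$ we write $\ip{f,\phi}:=f(\overline\phi)$ and $K*f(x):=f(K(x,\cdot))$.
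In particular, $\proj_\nu f:=\PP_\nu*f$ lies in $V_\nu$, and $\ip{\proj_\nu f,\phi}=\ip{f,\proj_\nu\phi}$.
We recall why, for every $k$, there is an $l$ such that
\begin{equation}\label{test}
\|\proj_\nu\phi\|_{C^k}\le c(\nu+1)^{-k}\|\phi\|_{C^l},\qquad\phi\in\cD.
\end{equation}
The operator $D_\mu=-w_\mu^{-1}\operatorname{div}\big(w_\mu(I-xx^T)\nabla\big)$ is symmetric on $\cD$,
because the boundary terms carry the factor $(1-|x|^2)^{\mu+1/2}$.
Thus \eqref{eigen} gives $\|\proj_\nu\phi\|_2\le\nu^{-2i}\|D_\mu^i\phi\|_2$ for all $i,\nu\ge1$.
For $P\in\Pi_\nu$ we have $\|P\|_\infty\le c\nu^{d+2\mu}\|P\|_2$ by \eqref{reproduce},
and $\|\nabla P\|_\infty\le\nu^2\|P\|_\infty$ by Markov's inequality \cite{Ke}.
This proves \eqref{test}. Consequently, the expansion $\phi=\sum_\nu\proj_\nu\phi$ converges absolutely in every $C^k$.

\subsection{Cubature formula}

By \cite[\S5, Corollary~5.10]{PX}, for each $j\ge0$ there are a finite set $\cX_j\subset B^d$,
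a partition $\{R_\xi\}_{\xi\in\cX_j}$ of $B^d$ up to null sets, and weights $\lambda_\xi\sim v_j(\xi)$ such that
$B_\xi(c_12^{-j})\subset R_\xi\subset B_\xi(c_22^{-j})$, $\#\cX_j\le c2^{jd}$, and
\begin{equation}\label{cubature}
\int P\,dm=\sum_{\xi\in\cX_j}\lambda_\xi P(\xi),\qquad P\in\Pi_{2^{j+2}}.
\end{equation}
We fix any such formulas and let $\cX$ be the disjoint union of the sets $\cX_j$.
By \eqref{volume} and \eqref{moderate}, for $\xi\in\cX_j$,
\begin{equation}\label{cell}
m(R_\xi)\sim\lambda_\xi\sim v_j(\xi)\sim v_j(y),\qquad \delta_j(x,y)\sim\delta_j(x,\xi),
\qquad y\in R_\xi,\ x\in B^d.
\end{equation}

\section{Needlets on \boldmath $B^d$}\label{sec:needlets}

By a \emph{cut-off} we mean a complex function $a\in C^\infty[0,\infty)$ that is supported in $[1/2,2]$
and has no zeros on $[3/5,5/3]$. Its kernels are
$$
\Phi^a_0:=\PP_0=1,\qquad \Phi^a_j:=\sum_{\nu}a\Big(\frac\nu{2^{j-1}}\Big)\PP_\nu,\quad j\ge1.
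$$
Two cut-offs $a$, $b$ are \emph{dual} if $\overline{a(r)}b(r)+\overline{a(2r)}b(2r)=1$ on $[1/2,1]$.
In that case $\sum_{j\ge1}(\overline ab)(\nu/2^{j-1})=1$ for $\nu\ge1$.
Every cut-off $a$ has a dual, for instance $b(r)=a(r)/\sum_{i\in\mathbb Z}|a(2^ir)|^2$, $r>0$.
The needlets of a dual pair are
$$
\varphi_\xi:=\lambda_\xi^{1/2}\Phi^a_j(\cdot,\xi),\qquad
\psi_\xi:=\lambda_\xi^{1/2}\Phi^b_j(\cdot,\xi),\qquad\xi\in\cX_j.
$$
As in \cite{KPX}, we assume that $0\notin\cX_1$.
Since $\PP_1(x,\xi)=c\ip{x,\xi}$, no needlet of level $0$ or $1$ then vanishes identically.
By \eqref{local}, for every $k>0$,
\begin{equation}\label{decay}
|\varphi_\xi(x)|,\ |\psi_\xi(x)|\le c_k\,v_j(\xi)^{-1/2}\delta_j(x,\xi)^{-k},\qquad\xi\in\cX_j.
\end{equation}
The analysis and synthesis operators are
$$
S_\varphi f:=\{\ip{f,\varphi_\xi}\}_{\xi\in\cX},\qquad T_\psi h:=\sum_{\xi\in\cX}h_\xi\psi_\xi.
$$
Note that
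\begin{equation}\label{coeff}
\ip{f,\varphi_\xi}=\lambda_\xi^{1/2}\,\Phi_j^{\overline a}*f(\xi),\qquad \Phi_j^{\overline a}*f\in\Pi_{2^j}.
\end{equation}
Call a sequence $h$ \emph{tempered} if $\max_{\xi\in\cX_j}|h_\xi|=O(2^{j\kappa})$ for some $\kappa$.

\begin{proposition}\label{prop:rep}
$(a)$ If $h$ is tempered, then the series $T_\psi h$ converges unconditionally in $\cD'$.

$(b)$ If $f\in\cD'$, then $S_\varphi f$ is tempered and $T_\psi S_\varphi f=f$.
\end{proposition}

\begin{proof}
For $\xi\in\cX_j$, $j\ge1$, and any $k\ge2$, estimate \eqref{test} gives
$$
|\ip{\psi_\xi,\phi}|\le c\sum_{\nu>2^{j-2}}\|\proj_\nu\phi\|_\infty\le c2^{-j(k-1)}\|\phi\|_{C^l}.
$$
Since $\#\cX_j\le c2^{jd}$, this proves (a).

If $f\in\cD'$, then $|\ip{f,\varphi_\xi}|=O(\|\varphi_\xi\|_{C^k})$ for some $k$,
so $S_\varphi f$ is tempered by \eqref{decay} and Markov's inequality.
By \eqref{coeff} and \eqref{cubature},
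$$
\sum_{\xi\in\cX_j}\ip{f,\varphi_\xi}\psi_\xi=\Phi_j^b*(\Phi_j^{\overline a}*f).
$$
This equals $\proj_0f$ if $j=0$, and $\sum_\nu(\overline ab)(\nu/2^{j-1})\proj_\nu f$ if $j\ge1$.
Pair it with $\phi\in\cD$ and sum over $j$.
The result is $\ip{f,\phi}$, because $\sum_\nu\ip{f,\proj_\nu\phi}$ converges absolutely to that number.
\end{proof}

\section{Weighted Triebel-Lizorkin spaces on \boldmath $B^d$}\label{sec:F}

Let $s,\rho\in\R$, $0<p<\infty$, and $0<q\le\infty$. Put $\omega_j(x):=2^{sj}\WW(2^j;x)^{-\rho/d}$ and,
for a sequence of functions $\{g_j\}_{j\ge0}$,
\begin{equation}\label{Y-F}
\|\{g_j\}\|_Y:=\Big\|\Big(\sum_{j\ge0}(\omega_j|g_j|)^q\Big)^{1/q}\Big\|_p.
\end{equation}

\begin{definition}
Given a cut-off $\theta$, the space $\FF=\FF(\theta)$ consists of the $f\in\cD'$ for which
$\|f\|_{\FF}:=\|\{\Phi_j^\theta*f\}\|_Y$ is finite.
The space $\ff$ consists of the complex sequences $h=\{h_\xi\}_{\xi\in\cX}$ for which
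$$
\|h\|_{\ff}:=\Big\|\Big(\sum_{j\ge0}\sum_{\xi\in\cX_j}\big(\omega_j(\xi)|h_\xi|\tONE_{R_\xi}\big)^q\Big)^{1/q}\Big\|_p<\infty.
$$
\end{definition}

Since the cells of one level are disjoint and $\omega_j\sim\omega_j(\xi)$ on $R_\xi$,
\begin{equation}\label{step}
\|h\|_{\ff}\sim\|\{H_j\}\|_Y,\qquad\text{where}\quad H_j:=\sum_{\xi\in\cX_j}|h_\xi|\tONE_{R_\xi}.
\end{equation}

\begin{theorem}[{\cite[Theorem~4.4]{KPX}}]\label{thm:F}
Let $s,\rho\in\R$, $0<p<\infty$, and $0<q\le\infty$.
All cut-offs define the same space $\FF$, with equivalent quasi-norms.
For the needlets of any dual pair, $S_\varphi:\FF\to\ff$ and $T_\psi:\ff\to\FF$ are bounded, and $T_\psi S_\varphi$ is the identity.
A distribution $f$ lies in $\FF$ exactly when $S_\varphi f\in\ff$, and
\begin{equation}\label{F-equiv}
\|f\|_{\FF}\sim\|S_\varphi f\|_{\ff}\sim
\Big\|\Big(\sum_{j\ge0}\sum_{\xi\in\cX_j}\big(\omega_j(\xi)|\ip{f,\varphi_\xi}\psi_\xi|\big)^q\Big)^{1/q}\Big\|_p.
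\end{equation}
\end{theorem}

Fix $t:=\frac12\min\{1,p,q\}$ and $\sigma:=d+4\mu+1+2\mu|\rho|/d$, and define for $u\ge0$
$$
A_ju(x):=\int\frac{u(y)}{\delta_j(x,y)^\sigma}\,\frac{dm(y)}{v_j(y)}.
$$
We need three properties of these averages. They are proved in \S\ref{sec:proofs}.

\begin{lemma}\label{lem:vector}
For all measurable $g_j$ we have $\|\{(A_j|g_j|^t)^{1/t}\}\|_Y\le c\|\{g_j\}\|_Y$.
\end{lemma}

\begin{lemma}\label{lem:mean}
If $P\in\Pi_{2^j}$ and $x,z\in B^d$, then $|P(z)|^t\le c\,\delta_j(x,z)^\sigma A_j(|P|^t)(x)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $\xi\in\cX_j$, then $\tONE_{R_\xi}^t\le cA_j(|\psi_\xi|^t)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $a,b$ be a dual pair and let $\theta$ be any cut-off.

\emph{Step 1: analysis.} Let $h=S_\varphi f$. For almost every $x\in R_\xi$, $\xi\in\cX_j$,
it follows from \eqref{coeff}, \eqref{cell}, and Lemma~\ref{lem:mean} with $z=\xi$ that
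$$
H_j(x)^t\le c|\Phi_j^{\overline a}*f(\xi)|^t\le cA_j(|\Phi_j^{\overline a}*f|^t)(x).
$$
By Lemma~\ref{lem:vector} and \eqref{step}, $\|S_\varphi f\|_{\ff}\le c\|f\|_{\FF(\overline a)}$.

\emph{Step 2: synthesis.} By \eqref{cell}, $A_j(\tONE_{R_\xi}^t)\sim v_j(\xi)^{-t/2}\delta_j(\cdot,\xi)^{-\sigma}$.
So any functions $\eta_\xi$ that obey the bound \eqref{decay} with $k=\sigma/t$
satisfy $|\eta_\xi|^t\le cA_j(\tONE_{R_\xi}^t)$. By linearity,
\begin{equation}\label{sum}
\sum_{\xi\in\cX_j}|h_\xi\eta_\xi|^t\le cA_j(H_j^t).
\end{equation}

Let $h\in\ff$. Then $\omega_j(\xi)|h_\xi|\,m(R_\xi)^{1/p-1/2}\le c\|h\|_{\ff}$, so $h$ is tempered and $T_\psi h\in\cD'$.
For $\xi\in\cX_i$ and $i,j\ge1$, orthogonality gives
$$
\Phi_j^\theta*\psi_\xi=\lambda_\xi^{1/2}\sum_\nu g\Big(\frac{\nu}{2^{i-1}}\Big)\PP_\nu(\cdot,\xi),
\qquad g(r):=\theta(2^{i-j}r)\,b(r).
$$
Here $g=0$ unless $|i-j|\le1$, and \eqref{local} applies to each of the three remaining functions $g$.
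If $i=0$ or $j=0$, then $\Phi_j^\theta*\psi_\xi=0$, except that it equals $\psi_\xi$ when $i=j=0$.
Thus $\eta_\xi=\Phi_j^\theta*\psi_\xi$ always obeys \eqref{decay} at level $i$. As $t\le1$, \eqref{sum} yields
$$
|\Phi_j^\theta*T_\psi h|^t\le\sum_{|i-j|\le1}\sum_{\xi\in\cX_i}|h_\xi\,\Phi_j^\theta*\psi_\xi|^t
\le c\sum_{|i-j|\le1}A_i(H_i^t).
$$
Since $\omega_j\sim\omega_i$ for $|i-j|\le1$, Lemma~\ref{lem:vector} and \eqref{step} give
$\|T_\psi h\|_{\FF(\theta)}\le c\|h\|_{\ff}$.

\emph{Step 3: change of cut-off.} By Proposition~\ref{prop:rep}, $f=T_\psi S_\varphi f$ for every $f\in\cD'$. Hence
$$
\|f\|_{\FF(\theta)}\le c\|S_\varphi f\|_{\ff}\le c\|f\|_{\FF(\overline a)},
$$
with infinite values allowed. Every cut-off has a dual, so both $\theta$ and $\overline a$ are arbitrary.
This proves all assertions except the second equivalence in \eqref{F-equiv}.

\emph{Step 4: from cells to needlets.} We prove that equivalence with an arbitrary sequence $h$ in place of $S_\varphi f$.
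Replacing $h_\xi$ by $\omega_j(\xi)h_\xi$, we may assume that $s=\rho=0$.
The claim is then $\|\{H_j\}\|_Y\sim\|\{G_j\}\|_Y$, where $G_j:=(\sum_{\xi\in\cX_j}|h_\xi\psi_\xi|^q)^{1/q}$.
Since $t\le q$, \eqref{sum} gives
$$
G_j^t\le\sum_{\xi\in\cX_j}|h_\xi\psi_\xi|^t\le cA_j(H_j^t).
$$
Conversely, Lemma~\ref{lem:lower} gives, almost everywhere on each $R_\xi$,
$$
H_j^t\le cA_j(|h_\xi\psi_\xi|^t)\le cA_j(G_j^t).
$$
Lemma~\ref{lem:vector} completes the proof.
\end{proof}

\section{Weighted Besov spaces on \boldmath $B^d$}\label{sec:B}

Now let $s,\rho\in\R$ and $0<p,q\le\infty$, and replace \eqref{Y-F} by
\begin{equation}\label{Y-B}
\|\{g_j\}\|_Y:=\Big(\sum_{j\ge0}\|\omega_jg_j\|_p^q\Big)^{1/q}.
\end{equation}

\begin{definition}
The spaces $\BB\subset\cD'$ and $\bb$ are defined by the finiteness of $\|f\|_{\BB}:=\|\{\Phi_j^\theta*f\}\|_Y$ and of
$$
\|h\|_{\bb}:=\Big(\sum_{j\ge0}\Big[\sum_{\xi\in\cX_j}\big(\omega_j(\xi)v_j(\xi)^{1/p-1/2}|h_\xi|\big)^p\Big]^{q/p}\Big)^{1/q}.
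$$
\end{definition}

\begin{theorem}[{\cite[Theorem~5.3]{KPX}}]\label{thm:B}
For $s,\rho\in\R$ and $0<p,q\le\infty$, the assertions of Theorem~$\ref{thm:F}$ hold for $\BB$ and $\bb$,
with \eqref{F-equiv} replaced by
$$
\|f\|_{\BB}\sim\|S_\varphi f\|_{\bb}\sim
\Big(\sum_{j\ge0}\Big[\sum_{\xi\in\cX_j}\big(\omega_j(\xi)\|\ip{f,\varphi_\xi}\psi_\xi\|_p\big)^p\Big]^{q/p}\Big)^{1/q}.
$$
\end{theorem}

\begin{proof}
By \eqref{cell}, $\|h\|_{\bb}\sim\|\{H_j\}\|_Y$, and Lemma~\ref{lem:vector} is proved below for \eqref{Y-B} as well.
So Steps 1--3 apply unchanged.
In Step~4 take $G_j:=(\sum_{\xi\in\cX_j}|h_\xi\psi_\xi|^p)^{1/p}$ and use $t\le p$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:vector}]
Let $K_j$ be defined like $A_j$, with $d+4\mu+1$ in place of $\sigma$, and put $u_j:=(\omega_j|g_j|)^t$.
By \eqref{moderate}, $\omega_j^tA_j(|g_j|^t)\le K_ju_j$.
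By \eqref{moderate} and \eqref{annuli}, $K_j$ and its adjoint satisfy
$$
K_ju\le c\,\cM u,\qquad K_j^*u\le c\,\cM u,\qquad u\ge0.
$$
Put $p_1:=p/t\ge2$ and $q_1:=q/t\ge2$.
For the quasi-norm \eqref{Y-B} the lemma follows at once from $\|K_ju_j\|_{p_1}\le c\|u_j\|_{p_1}$.

For \eqref{Y-F} we have $p_1<\infty$. Let $U:=(\sum_ju_j^{q_1})^{1/q_1}$, which we may assume to be in $L_{p_1}$. We must show that
$$
\Big\|\Big(\sum_j(K_ju_j)^{q_1}\Big)^{1/q_1}\Big\|_{p_1}\le c\|U\|_{p_1}.
$$
If $q_1=\infty$, this follows from $K_ju_j\le c\,\cM U$.
Otherwise put $\gamma_j:=u_j^{q_1}U^{1-q_1}$, with $\gamma_j:=0$ where $U=0$.
Then $\sum_j\gamma_j=U$ and $u_j=U^{1-1/q_1}\gamma_j^{1/q_1}$.
H\"older's inequality gives $(K_ju_j)^{q_1}\le(K_jU)^{q_1-1}K_j\gamma_j$. Hence, with $\Gamma:=\sum_jK_j\gamma_j$,
$$
\Big(\sum_j(K_ju_j)^{q_1}\Big)^{1/q_1}\le c(\cM U)^{1-1/q_1}\Gamma^{1/q_1}\le c(\cM U+\Gamma).
$$
Finally, $\|\Gamma\|_{p_1}\le c\|U\|_{p_1}$ by duality, since for $u\ge0$
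\[
\int\Gamma u\,dm=\sum_j\int\gamma_jK_j^*u\,dm\le c\int U\,\cM u\,dm\le c\|U\|_{p_1}\|u\|_{p_1'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Fix $x$, let $k:=\sigma/t$, and put $N:=\max_z|P(z)|\delta_j(x,z)^{-k}$, which is finite.
By \eqref{reproduce} and the first inequality in \eqref{moderate},
$$
N\le c\int\frac{|P(y)|}{\delta_j(x,y)^k}\,\frac{dm(y)}{v_j(y)}\le cN^{1-t}A_j(|P|^t)(x).
$$
Hence $N^t\le cA_j(|P|^t)(x)$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By \eqref{cell} it suffices to show that
\begin{equation}\label{goal}
A_j(|\psi_\xi|^t)(\xi)\ge c\,v_j(\xi)^{-t/2}.
\end{equation}
The levels $j=0,1$ contain finitely many needlets, none of them zero.
So let $j\ge2$. Then $n:=2^{j-1}$ is even.

We first recall a bound for the normalized Gegenbauer polynomial $u:=C_n^\alpha/C_n^\alpha(0)$:
\begin{equation}\label{gegen}
|u(r)|\le c(1+n|r|)^\alpha,\qquad|r|\le1.
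\end{equation}
By \cite[\S4.7]{Sz}, $u$ is even, $|u(1)|=\binom{n+2\alpha-1}{n}\big/\binom{n/2+\alpha-1}{n/2}\le cn^\alpha$, and
\begin{equation}\label{ode}
-(1-r^2)u''+(2\alpha+1)ru'=\Lambda u,\qquad\Lambda:=n(n+2\alpha).
\end{equation}
The function $E:=u^2+(1-r^2)(u')^2/\Lambda$ has $E(0)=1$ and $E'=4\alpha r(u')^2/\Lambda$.
So $0\le E'\le4\alpha rE/(1-r^2)$ on $[0,1)$.
It follows that $u^2\le E\le(4/3)^{2\alpha}$ on $[0,1/2]$, and $u^2\le E(1)=u(1)^2$ on $[1/2,1]$.
This proves \eqref{gegen}.

Since $d\ge2$, there is a unit vector $e$ orthogonal to $\xi$. Put $Q(y):=u(\ip{y,e})$.
Equation \eqref{ode} says that $D_\mu Q=\Lambda Q$. The eigenvalues in \eqref{eigen} are distinct, so $Q\in V_n$.
Moreover, $Q(\xi)=1$, and $|Q(y)|\le c\,\delta_j(\xi,y)^\alpha$ by \eqref{gegen},
because $|\ip{y,e}|=|\ip{y-\xi,e}|\le d(\xi,y)$.
Only the term $\nu=n$ of $\psi_\xi$ contributes to its integral against $Q$:
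$$
\int\psi_\xi\,Q\,dm=\lambda_\xi^{1/2}b(1)Q(\xi)=\lambda_\xi^{1/2}b(1).
$$
As $b(1)\ne0$, we obtain
$$
v_j(\xi)^{1/2}\le c\int|\psi_\xi(y)|\,\delta_j(\xi,y)^\alpha\,dm(y).
$$
Write $|\psi_\xi|=|\psi_\xi|^t|\psi_\xi|^{1-t}$ and estimate the second factor by \eqref{decay},
with $k$ chosen so that $k(1-t)=\alpha+2\mu+\sigma$.
Since $\delta_j(\xi,y)^{-2\mu}\le v_j(\xi)/v_j(y)$ by \eqref{moderate}, the result is
$$
v_j(\xi)^{1/2}\le c\,v_j(\xi)^{1-(1-t)/2}A_j(|\psi_\xi|^t)(\xi),
$$
which is \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} H.-Q. Bui, T. A. Bui, and X. T. Duong,
Weighted Besov and Triebel-Lizorkin spaces associated to operators, arXiv:1809.02795.

\bibitem{CW} R. Coifman and G. Weiss,
\emph{Analyse harmonique non-commutative sur certains espaces homog\`enes},
Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, and P. Petrushev,
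Heat kernel generated frames in the setting of Dirichlet spaces,
J. Fourier Anal. Appl. 18 (2012), 995--1066; arXiv:1206.0463.

\bibitem{Dai} F. Dai,
Characterizations of function spaces on the sphere using frames,
Trans. Amer. Math. Soc. 359 (2007), 567--589.

\bibitem{DX} C. F. Dunkl and Y. Xu,
\emph{Orthogonal polynomials of several variables}, Cambridge University Press, 2001.

\bibitem{FJ} M. Frazier and B. Jawerth,
A discrete transform and decompositions of distribution spaces,
J. Funct. Anal. 93 (1990), 34--170.

\bibitem{Ke} O. D. Kellogg,
On bounded polynomials in several variables, Math. Z. 27 (1928), 55--64.

\bibitem{KP} G. Kerkyacharian and P. Petrushev,
Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces,
Trans. Amer. Math. Soc. 367 (2015), 121--189; arXiv:1210.6237.

\bibitem{KPX1} G. Kyriazis, P. Petrushev, and Y. Xu,
Jacobi decomposition of weighted Triebel-Lizorkin and Besov spaces,
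Studia Math. 186 (2008), 161--202.

\bibitem{KPX} G. Kyriazis, P. Petrushev, and Y. Xu,
Decomposition of weighted Triebel-Lizorkin and Besov spaces on the ball,
Proc. London Math. Soc. 97 (2008), 477--513; arXiv:math/0703403.

\bibitem{NPW} F. J. Narcowich, P. Petrushev, and J. D. Ward,
Decomposition of Besov and Triebel-Lizorkin spaces on the sphere,
J. Funct. Anal. 238 (2006), 530--564.

\bibitem{P} P. Petrushev,
Approximation by ridge functions and neural networks,
SIAM J. Math. Anal. 30 (1998), 155--189.

\bibitem{PX} P. Petrushev and Y. Xu,
Localized polynomial frames on the ball,
Constr. Approx. 27 (2008), 121--148; arXiv:math/0611145.

\bibitem{St} E. M. Stein,
\emph{Topics in harmonic analysis related to the Littlewood-Paley theory},
Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky,
\emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

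\bibitem{Sz} G. Szeg\H{o},
\emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{U} T. Ullrich,
Continuous characterizations of Besov-Lizorkin-Triebel spaces and new interpretations as coorbits,
arXiv:1007.3418.

\end{thebibliography}

\end{document}
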